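\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfj}{\mathbf{j}}

\title{On fibered $3$--manifolds without irreducible $\SU(2)$--representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a closed hyperbolic $3$--manifold that fibers over the circle and whose fundamental group has no irreducible representation in $\SU(2)$. In fact, every irreducible representation of this group in $\SL(2,\bC)$ is discrete and faithful. It follows that there is a pseudo-Anosov map in genus two that fixes no irreducible $\SU(2)$--character. We also find mapping classes without irreducible fixed $\SU(2)$--characters in every genus at least two, and we solve the existence problem for irreducible $\SU(2)$--representations of fibered graph manifolds with first Betti number one.
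\end{abstract}

\maketitle

\section{Introduction}

Representations of $3$--manifold groups in $\SU(2)$ are the critical points from which instanton Floer homology is built, and a basic problem is to decide when irreducible ones exist. Following Sivek and Zentner \cite{SZ}, a $3$--manifold is called \emph{$\SU(2)$--abelian} if every homomorphism from its fundamental group to $\SU(2)$ has abelian image. All $3$--manifolds below are connected and orientable.

Irreducible representations are known to exist for surgeries of small slope on non-trivial knots \cite{KM04}, for splices of non-trivial knots \cite{Zen}, for toroidal homology spheres \cite{LPZ}, and for many Stein fillable manifolds \cite{BS}. Sivek and Zentner classified the $\SU(2)$--abelian closed manifolds in the seven non-hyperbolic geometries \cite{SZ}, and Bascap\`e treated unions of two Seifert spaces, each fibered over a disk with two singular fibers \cite{Bas}. The hyperbolic case is left open in \cite{SZ}. Some $\SU(2)$--abelian hyperbolic manifolds are given there, but as far as we know, all previous examples are rational homology spheres. When the first Betti number is positive, gauge theory always produces a representation in $\SO(3)$.

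\begin{Theorem}[{Kronheimer and Mrowka \cite[Theorem 7.21]{KM10}}]\label{thm_KM}
Let $Y$ be a closed irreducible $3$--manifold with $b_1(Y)>0$. Then there is a homomorphism $\pi_1(Y)\to\SO(3)$ whose second Stiefel--Whitney class is non-zero on some closed orientable surface. In particular, it has no non-zero invariant vector.
\end{Theorem}

These representations do not lift to $\SU(2)$, which leaves the following part of the hyperbolic case.

\begin{Question}\label{question}
Does every closed hyperbolic $3$--manifold with $b_1>0$ admit an irreducible $\SU(2)$--representation? Is this true at least for those that fiber over the circle?
\end{Question}

We show that both answers are negative.

\begin{Theorem}\label{thm_main}
There is a closed hyperbolic $3$--manifold $Y$ that fibers over the circle with fiber of genus two and has $H_1(Y;\bZ)\cong\bZ\oplus\bZ/13$, such that every irreducible representation $\pi_1(Y)\to\SL(2,\bC)$ is discrete and faithful. In particular, $\pi_1(Y)$ has no irreducible representation in $\SU(2)$ or in $\SL(2,\bR)$.
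\end{Theorem}

We also consider mapping classes with no pseudo-Anosov component, whose mapping tori are graph manifolds.

\begin{Theorem}\label{thm_graph}
\leavevmode
\begin{enumerate}
\item There is an $\SU(2)$--abelian graph manifold $Z$ with $b_1(Z)=3$ which, for every $g\ge2$, fibers over the circle with fiber of genus $g$.
\item Up to homeomorphism, exactly one closed graph manifold with $b_1=1$ is $\SU(2)$--abelian and fibers over the circle with fiber of genus at least two. Its fiber has genus two.
\end{enumerate}
\end{Theorem}

\begin{remark}
The manifold in Part (2) belongs to class 4 of \cite[Table 1]{Bas}, so the fact that it is $\SU(2)$--abelian is due to Bascap\`e. What is new in Part (2) is uniqueness, with no restriction on the JSJ decomposition.
\end{remark}

\begin{Corollary}\label{cor_fixed}
For every $g\ge2$, some mapping class of the closed surface of genus $g$ fixes no irreducible point of the $\SU(2)$--character variety. For $g=2$ it can be chosen to be pseudo-Anosov.
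\end{Corollary}

The manifold $Y$ is obtained from the zero surgery on the knot $6_3$ by cutting along a fiber and regluing by the hyperelliptic involution. This operation is Ruberman's genus two mutation \cite{Rub87,Rub99}. It does not change which irreducible characters of the fiber extend over the manifold; see \cite{Til,TY} for its effect on character varieties. It does change the representations that are reducible on the fiber, exchanging abelian ones with binary dihedral ones. We show that all irreducible $\SU(2)$--representations of the zero surgery are binary dihedral, and that the mutation removes them all without creating new ones. The genus one analogue, starting from the figure eight knot, is one of the $\SU(2)$--abelian torus bundles of \cite{SZ}. The proofs use neither gauge theory nor computer calculation.

\begin{remark}
Theorem \ref{thm_main} provides a single hyperbolic manifold. We do not know whether there are infinitely many with $b_1>0$, or whether there is one with a fiber of genus at least three. Our results do not address Zhang's conjecture \cite{Zha} that $\SU(2)$--abelian rational homology spheres are L-spaces.
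\end{remark}

In Section \ref{sec_main} we deduce Theorem \ref{thm_main} from two propositions, which are proved in Sections \ref{sec_mutation} and \ref{sec_surgery}. Section \ref{sec_graph} proves Theorem \ref{thm_graph} and is independent of Sections \ref{sec_mutation} and \ref{sec_surgery}. A short polynomial calculation is written out in the appendix.

\section{The main result}\label{sec_main}

Let $\Sigma$ be a closed oriented surface and let $\phi$ be an orientation-preserving mapping class. The mapping torus $Y_\phi$ has fundamental group
$$
\pi_1(Y_\phi)=\langle\, \pi_1(\Sigma),s \mid s\gamma s^{-1}=\phi_*(\gamma)\text{ for }\gamma\in\pi_1(\Sigma)\,\rangle.
$$
Two irreducible representations in $\SL(2,\bC)$ with the same character are conjugate \cite[Proposition 1.5.2]{CS}, and the same holds in $\SU(2)$. Hence an irreducible representation of $\pi_1(\Sigma)$ extends to $\pi_1(Y_\phi)$ if and only if $\phi$ fixes its character. By Schur's lemma, the extension is unique up to the sign of the image of $s$.

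Until the end of Section \ref{sec_surgery}, the surface $\Sigma$ has genus two and $\iota$ is its hyperelliptic involution. The class $\iota$ is central in the mapping class group and acts by $-1$ on $H_1(\Sigma;\bZ)$. The next result is proved in Section \ref{sec_mutation}.

\begin{Proposition}\label{prop_mutation}
Let $\psi$ be a mapping class such that $\psi_*-1$ is invertible on $H_1(\Sigma;\bZ)$. If $\rho:\pi_1(Y_{\iota\psi})\to\SL(2,\bC)$ is irreducible, then its restriction to $\pi_1(\Sigma)$ is irreducible, and the character of the restriction is fixed by $\psi$.
\end{Proposition}

Let $K$ be the knot $6_3$, which is the two-bridge knot $\mathfrak b(13,5)$. It is fibered of genus two, with Alexander polynomial
$$
\Delta(t)=t^4-3t^3+5t^2-3t+1
$$
(see \cite{BZ}). The zero surgery on $K$ is therefore a mapping torus $Y_\psi$, and $\Delta$ is the characteristic polynomial of $\psi_*$ on $H_1(\Sigma;\bZ)$. From now on $\psi$ denotes this mapping class. The next result is proved in Section \ref{sec_surgery}.

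\begin{Proposition}\label{prop_two}
At most two irreducible $\SL(2,\bC)$--characters of $\pi_1(\Sigma)$ are fixed by $\psi$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $\phi=\iota\psi$ and $Y=Y_\phi$. The group $\coker(\phi_*-1)=\coker(\psi_*+1)$ has order $\Delta(-1)=13$, so $H_1(Y;\bZ)\cong\bZ\oplus\bZ/13$.

The characteristic polynomial of $\phi_*$ is $t^4+3t^3+5t^2+3t+1$. It is irreducible, because its reduction modulo $2$ is irreducible. It is not a polynomial in $t^n$ for any $n>1$. It has no root on the unit circle, because it equals $t^2(z^2+3z+3)$ with $z=t+t^{-1}$. By the criterion of Casson and Bleiler \cite[Lemma 5.1]{CB}, these three properties imply that $\phi$ is pseudo-Anosov. So $Y$ is hyperbolic by Thurston's theorem \cite{Thu98}.

The holonomy of $Y$ lifts to a representation $\rho_0$ in $\SL(2,\bC)$ \cite[Proposition 3.1.1]{CS}. Let $\bar\rho_0$ be its complex conjugate. Since $\Delta(1)=1$, Proposition \ref{prop_mutation} applies. Thus $\rho_0$ and $\bar\rho_0$ restrict to irreducible representations of $\pi_1(\Sigma)$ whose characters are fixed by $\psi$.

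These two characters are different. Otherwise $\rho_0(\pi_1(\Sigma))$ would have real traces, and so would be conjugate into $\SU(2)$ or $\SL(2,\bR)$. But it is an infinite normal subgroup of a cocompact lattice, so its limit set is the whole sphere. By Proposition \ref{prop_two}, there are no other irreducible characters fixed by $\psi$.

Now let $\rho:\pi_1(Y)\to\SL(2,\bC)$ be irreducible. By Proposition \ref{prop_mutation}, after conjugation it agrees on $\pi_1(\Sigma)$ with $\rho_0$ or with $\bar\rho_0$. It then agrees with the same representation on $s$, up to sign. Hence $\rho$ lifts the holonomy of $Y$ or its complex conjugate. Such a representation is discrete and faithful, and its image is a cocompact lattice. In particular, the image lies in neither $\SU(2)$ nor $\SL(2,\bR)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_fixed}]
An irreducible $\SU(2)$--character fixed by a mapping class extends to an irreducible $\SU(2)$--representation of its mapping torus. So we may take the monodromy of $Y$ for $g=2$, and the monodromies given by Theorem \ref{thm_graph}(1) for general $g$.
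\end{proof}

\section{Mutation along the fiber}\label{sec_mutation}

The following fact is well known; see \cite{Rub87,Rub99,HL}. We recall a proof.

\begin{Lemma}\label{lem_iota}
The involution $\iota$ fixes every $\SL(2,\bC)$--character of $\pi_1(\Sigma)$.
\end{Lemma}

\begin{proof}
In genus two, $\iota$ preserves the isotopy class of every unoriented simple closed curve \cite{HS}. Since $\tr A=\tr A^{-1}$, it preserves the trace function of every such curve. The identity $\tr(AB)+\tr(AB^{-1})=\tr A\tr B$ resolves one self-intersection of a loop at a time. Hence the trace function of every loop is a polynomial in those of simple closed curves.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_mutation}]
Write $\phi=\iota\psi$ and $N=\pi_1(\Sigma)$. Suppose that $\rho|_N$ is reducible. The $N$--invariant lines in $\bC^2$ form a non-empty set, which $\rho(s)$ permutes. If there is only one line, it is invariant under $\rho$. If there are at least three, then $\rho(N)$ consists of scalars, and an eigenline of $\rho(s)$ is invariant under $\rho$. As $\rho$ is irreducible, there are exactly two lines, and $\rho(s)$ exchanges them.

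So $\rho|_N=\chi\oplus\chi^{-1}$ for a homomorphism $\chi:H_1(\Sigma;\bZ)\to\bC^*$ with $\chi\circ\phi_*=\chi^{-1}$. Since $\phi_*=-\psi_*$ on homology, we obtain $\chi\circ\psi_*=\chi$. Thus $\chi$ is trivial on the image of $\psi_*-1$, which is all of $H_1(\Sigma;\bZ)$. Then every line is $N$--invariant, a contradiction.

Therefore $\rho|_N$ is irreducible. Its character is fixed by $\phi$, and it is fixed by $\iota$ by Lemma \ref{lem_iota}. Hence it is fixed by $\psi=\iota\phi$.
\end{proof}

\section{Representations of the zero surgery on $6_3$}\label{sec_surgery}

We use the standard presentation of a two-bridge knot group and its longitude \cite{Ril,BZ}. Put $\epsilon_i=(-1)^{\lfloor 5i/13\rfloor}$, so that
$$
(\epsilon_1,\dots,\epsilon_{12})=(+,+,-,-,-,+,+,-,-,-,+,+).
$$
The group of $K$ is generated by two meridians:
$$
G=\langle x,y\mid wx=yw\rangle,\qquad
w=x^{\epsilon_1}y^{\epsilon_2}\cdots x^{\epsilon_{11}}y^{\epsilon_{12}}.
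$$
The longitude commuting with $x$ is $\lambda=w^*w\,x^{-2\sum\epsilon_i}$, where $w^*$ is $w$ written backwards. Here $\sum\epsilon_i=0$, so $\lambda=w^*w$. Since $\epsilon_i=\epsilon_{13-i}$, the word $w^*$ is also obtained from $w$ by exchanging $x$ and $y$.

We have $\pi_1(Y_\psi)=G/\langle\!\langle\lambda\rangle\!\rangle$, and $\pi_1(\Sigma)$ is the image of the commutator subgroup $G'$. Throughout this section,
$$
\rho:G\to\SL(2,\bC)\quad\text{satisfies } \rho(\lambda)=1,\ \text{and $\rho|_{G'}$ is irreducible.}
$$
We write $x,y,w$ also for their images under $\rho$.

\subsection{A normal form}
Let $\bfi=\left(\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\right)$ and $\bfj=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and write $e^{\alpha\bfi}=\cos\alpha+\sin\alpha\,\bfi$ for $\alpha\in\bC$.

\begin{Lemma}\label{lem_normal}
After conjugating $\rho$, there are $\alpha,c,d\in\bC$ with $c^2+d^2=1$ and $cd\sin2\alpha\ne0$ such that, for $r=c\bfi+d\bfj$, we have $x=e^{\alpha\bfi}$, $y=rxr^{-1}$, and
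\begin{equation}\label{eq_W}
r\,x^{\epsilon_1}\,r\,x^{\epsilon_2}\cdots r\,x^{\epsilon_{12}}\,r=\bfi .
\end{equation}
\end{Lemma}

\begin{proof}
Since $\tr x=\tr y$, we have
$$
\tr(xyx^{-1}y^{-1})-2=(\tr(xy)-2)(2-\tr(xy^{-1})).
$$
The left side is non-zero because $\rho$ is irreducible, so $\tr(xy)\neq2$. The traceless matrices $A=x-x^{-1}$ and $B=y-y^{-1}$ satisfy $A^2=B^2=(\tr x)^2-4$. It follows that
$$
(A+B)A=B(A+B),\qquad (A+B)^2=4(\tr(xy)-2).
$$
Hence a scalar multiple $r$ of $A+B$ is a traceless element of $\SL(2,\bC)$ with $r^2=-1$, $rxr^{-1}=y$, and $ryr^{-1}=x$.

Let $W=rw$. Substituting $y^{\pm1}=-rx^{\pm1}r$ six times shows that $W$ is the left side of \eqref{eq_W}. The relation $wx=yw$ implies that $W$ commutes with $x$. Moreover,
$$
1=\rho(\lambda)=(rwr^{-1})w=-W^2 .
$$
So we can conjugate $W$ to $\bfi$, and then $x=e^{\alpha\bfi}$ for some $\alpha$. Both off-diagonal entries of $r$ are non-zero, since otherwise $x$ and $y$ would have a common eigenvector. Conjugating by a diagonal matrix, we may assume that $r=c\bfi+d\bfj$ with $d\neq0$ and $c^2+d^2=1$.

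If $c=0$ then $y=x^{-1}$, and if $\sin\alpha=0$ then $x=\pm1$. Both contradict irreducibility. If $\cos\alpha=0$, then $x^2=y^2=-1$, so $x$ and $y$ both conjugate $xy$ to its inverse. The abelian group generated by $xy$ and $-1$ then has index at most two in $\rho(G)$. It therefore contains $\rho(G')$, which is again a contradiction.
\end{proof}

Define
$$
\tau=\cos2\alpha-1,\qquad u=-2d^2\tau,\qquad v=u+2\tau .
$$
Then $\tau\neq0$ and $u\ne0$. From $y=\cos\alpha+\sin\alpha\,((1-2d^2)\bfi+2cd\,\bfj)$ we obtain
\begin{equation}\label{eq_traces}
(\tr x)^2=4+2\tau,\qquad \tr(xy^{-1})=2-u .
\end{equation}

\subsection{A recursion for the palindrome}
The left side of \eqref{eq_W} can be built from its middle outwards. Let
$$
(\eta_1,\dots,\eta_6)=(\epsilon_6,\dots,\epsilon_1)=(+,-,-,-,+,+),
$$
and set $V_0=r$ and $V_k=-r\,x^{\eta_k}V_{k-1}x^{\eta_k}\,r$. Then \eqref{eq_W} says that $V_6=\bfi$.

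Since $cd\tau\sin2\alpha\neq0$, each element of the complex span of $1,\bfi,\bfj$ has a unique expression
\begin{equation}\label{eq_coordinates}
c\sin2\alpha\cdot P+Q\,r-\tau dE\,\bfj
\;=\;c\sin2\alpha\cdot P+cQ\,\bfi+d(Q-\tau E)\,\bfj .
\end{equation}
We use $(P,Q,E)$ as coordinates on this space.

\begin{Lemma}\label{lem_recursion}
Each $V_k$ lies in the span of $1,\bfi,\bfj$. Its coordinates satisfy $(P_0,Q_0,E_0)=(0,1,0)$ and
\begin{equation}\label{eq_recursion}
\begin{aligned}
P_k&=(1+\tau)P_{k-1}-\eta_kQ_{k-1},\\
E_k&=\eta_k(P_{k-1}+P_k)-E_{k-1},\\
Q_k&=\eta_k\big(P_{k-1}-(1+\tau)P_k\big)-uE_k .
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
For $\eta=\pm1$, the map $V\mapsto x^\eta Vx^\eta$ fixes $\bfj$ and multiplies the span of $1,\bfi$ by $e^{2\eta\alpha\bfi}$. Since $\sin^22\alpha=-\tau(\tau+2)$, it sends $(P,Q,E)$ to $(P',Q',E')$, where
\begin{align*}
P'&=(1+\tau)P-\eta Q,\\
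Q'&=(1+\tau)Q-\eta\tau(\tau+2)P\\
&=Q-\eta\tau(P+P')=\eta\big(P-(1+\tau)P'\big).
\end{align*}
The coefficient of $\bfj$ is unchanged, so $E'=E+(Q'-Q)/\tau=E-\eta(P+P')$.

The map $V\mapsto -rVr$ fixes $1$ and $r$, and sends $\bfj$ to $2d\,r-\bfj$. By the left side of \eqref{eq_coordinates}, it sends $(P',Q',E')$ to $(P',Q'+uE',-E')$. Composing the two maps gives \eqref{eq_recursion}.
\end{proof}

\subsection{Solving the equations}
The equation $V_6=\bfi$ implies that $P_6=0$ and $Q_6-\tau E_6=0$. By Lemma \ref{lem_appendix}, these two conditions give
\begin{gather}
(P_3+u)+v(P_4-1)=0,\label{eq_one}\\
(2+v)(P_3+u)-uv(P_4-1)-P_4=0,\label{eq_two}
\end{gather}
where
$$
P_3=1+uv,\qquad P_4=u+(2+v)P_3 .
$$

\begin{Lemma}\label{lem_solution}
We have $(\tr x)^2=5$ and $\tr(xy^{-1})=(7\pm\sqrt{-3})/2$.
\end{Lemma}

\begin{proof}
Use \eqref{eq_one} to replace $v(P_4-1)$ in \eqref{eq_two}, and then substitute the formula for $P_4$. This gives
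$$
0=(2+u+v)(P_3+u)-u-(2+v)P_3=u\,(P_3+u+v+1).
$$
Put $H=1+v$. Since $u\ne0$, we have $P_3+u=-H$. As $P_3=1+uv$, this is equivalent to $(1+u)H=-1$. In particular $H\neq0$ and $uH=-1-H$. Hence
$$
P_4-1=(P_3+u)-1+HP_3=-H-1+H(-H-u)=-H^2 .
$$
Equation \eqref{eq_one} now reads $-H-(H-1)H^2=0$, so
$$
H^2-H+1=0 .
$$
It follows that $u=-1-H^{-1}$ and $2\tau=v-u=H+H^{-1}=1$. The result follows from \eqref{eq_traces}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_two}]
An irreducible character fixed by $\psi$ extends to $\pi_1(Y_\psi)$, so it comes from a representation $\rho$ as above. Replacing $(x,y)$ by $(-x,-y)$ does not change $\rho|_{G'}$. By Lemma \ref{lem_solution}, we may therefore assume that $\tr x=\tr y=\sqrt5$. The character of $\rho$ is determined by $\tr x$, $\tr y$ and $\tr(xy^{-1})$, and the last of these has at most two possible values.
\end{proof}

\section{Fibered graph manifolds}\label{sec_graph}

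In this section all representations take values in $\SU(2)$, which we identify with the unit quaternions. The symbol $\xi$ denotes the cohomology class of the fibration under discussion. We use the standard method of comparing representations of the pieces along the gluing tori; compare \cite{Zen,Bas}.

\subsection{Two Seifert pieces}
For $n=3,4$, take a rotation of order $n$ of the torus, remove an invariant open disk around a fixed point, and let $M_n$ be the mapping torus. It is Seifert fibered over a disk with two cone points, of orders $(p,q)=(3,3)$ for $n=3$ and $(p,q)=(2,4)$ for $n=4$.

Let $\lambda$ be the boundary of the punctured torus and let $h$ be the Seifert fiber. The boundary circle is rotated through $\pm2\pi/n$. So we can orient $\lambda$ and choose a curve $\mu\subset\partial M_n$ with
$$
\xi(\mu)=1,\qquad h=\mu^n\lambda .
$$
The curve $\lambda$ is null-homologous. We have $H_1(M_3)\cong\bZ\oplus\bZ/3$ and $H_1(M_4)\cong\bZ\oplus\bZ/2$, where $\mu$ generates the first summand. Since $\mu$ meets $h$ once, there is a presentation
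$$
\pi_1(M_n)=\langle a,b,h\mid h\text{ central},\ a^p=h^k,\ b^q=h^l\rangle,\qquad \mu=ab,
$$
with $k$ prime to $p$ and $l$ prime to $q$.

\begin{Lemma}\label{lem_arcs}
An irreducible representation of $\pi_1(M_n)$ is non-trivial on $\lambda$. For $\beta\in(-\pi,\pi)$ and $\theta\in\bR$, there is an irreducible representation with $\lambda\mapsto-e^{\beta\bfi}$ and $\mu\mapsto e^{\theta\bfi}$ if and only if
$$
\theta\equiv\frac\pi2-\frac\beta4\pmod\pi\quad(n=4),\qquad
\theta\equiv\pm\frac\pi3-\frac\beta3\pmod\pi\quad(n=3).
$$
\end{Lemma}

\begin{proof}
An irreducible representation sends $h$ to $\pm1$, and sends $a,b$ to non-commuting elements. Suppose these are conjugate to $e^{\theta_1\bfi}$ and $e^{\theta_2\bfi}$, with $\theta_1,\theta_2\in(0,\pi)$. As the angle $\gamma\in(0,\pi)$ between their axes varies, the real part of the image of $\mu$ takes the values
$$
\cos\theta_1\cos\theta_2-\sin\theta_1\sin\theta_2\cos\gamma .
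$$

Let $n=4$. Then $h\mapsto-1$, since otherwise $a\mapsto\pm1$. Thus $\theta_1=\pi/2$ and $\theta_2\in\{\pi/4,3\pi/4\}$. Up to conjugacy, the boundary values are exactly
$$
\mu\mapsto e^{\theta\bfi},\qquad \lambda\mapsto-e^{-4\theta\bfi},\qquad \pi/4<\theta<3\pi/4 .
$$

Let $n=3$. After multiplying by the character $(-1)^\xi$ if necessary, we have $h\mapsto1$. Then $\theta_1=\theta_2=2\pi/3$, and up to conjugacy the boundary values are exactly
$$
\mu\mapsto e^{\theta\bfi},\qquad \lambda\mapsto e^{-3\theta\bfi},\qquad 0<\theta<2\pi/3 .
$$

Write $\theta=\pi/2-\beta/4$ in the first case and $\theta=\pi/3-\beta/3$ in the second. Allowing for simultaneous inversion of the two boundary values, and for multiplication by $(-1)^\xi$, gives the stated conditions.
\end{proof}

\begin{Lemma}\label{lem_M4}
Suppose a closed manifold is the union of $M_4$ and a manifold $M$ along their boundary tori. A representation that is abelian on both $M_4$ and $M$ is abelian.
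\end{Lemma}

\begin{proof}
If the image of $\mu$ is not central, both restrictions lie in its centralizer, which is a circle. If it is central, then the restriction to $M_4$ is central, because $H_1(M_4)$ is generated by $\mu$ and an element of order two.
\end{proof}

\subsection{Examples in every genus}

\begin{proof}[Proof of Theorem \ref{thm_graph}(1)]
Let $F$ be a torus with an open disk removed, and let
$$
Z=(F\times S^1)\cup M_4,
$$
where $\partial F$ is glued to $\lambda$ and the circle factor is glued to $\mu$. Then $b_1(Z)=3$, and $Z$ fibers over the circle with fiber of genus two. Let $\xi$ be the class of this fibration.

Let $\rho$ be a representation of $\pi_1(Z)$. If $\rho$ is irreducible on $M_4$, then $\rho(\lambda)\ne1$ and $\rho(\mu)\ne\pm1$ by Lemma \ref{lem_arcs}. The group $\rho(\pi_1(F))$ commutes with $\rho(\mu)$, so it is abelian. This forces $\rho(\lambda)=1$, a contradiction. Hence $\rho$ is abelian on $M_4$, and $\rho(\lambda)=1$. Then $\rho$ is also abelian on $F\times S^1$, and so $\rho$ is abelian by Lemma \ref{lem_M4}.

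Let $e\in H^1(Z;\bZ)$ be dual to the torus $C\times S^1$, where $C\subset F$ is a non-separating simple closed curve. It is represented by a closed $1$--form that is pulled back from $F$ and vanishes on $M_4$. For $m\geq1$, the class $m\xi+e$ is therefore represented by a nowhere-vanishing closed $1$--form. It is also primitive, so it is the class of a fibration with connected fiber. Since $e$ has Thurston norm zero, $m\xi+e$ has norm $2m$. Fibers minimize the norm \cite{Thu86}, so this fiber has genus $m+1$.
\end{proof}

\subsection{First Betti number one}
Write $\mu_n,\lambda_n$ for the curves on $\partial M_n$. For $j\in\bZ$ and $\epsilon=\pm1$, let $Y(j,\epsilon)$ be the union of $M_4$ and $M_3$ with
$$
\mu_3=\mu_4\lambda_4^{\,j},\qquad \lambda_3=\lambda_4^{\,\epsilon}.
$$
It has $b_1=1$ and fibers with fiber of genus two. The following is a case of the classification in \cite{Bas}; we include the short proof.

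\begin{Lemma}\label{lem_gluing}
The manifold $Y(j,\epsilon)$ is $\SU(2)$--abelian if and only if $(j,\epsilon)=(0,1)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem_arcs}, the restriction of a representation to either piece is abelian exactly when it kills $\lambda_4$. By Lemma \ref{lem_M4}, an irreducible representation must then be irreducible on both pieces. By Lemma \ref{lem_arcs} again, one exists if and only if
$$
\Big(j-\frac14+\frac\epsilon3\Big)\beta\equiv\pm\frac\pi6\pmod\pi
$$
has a solution with $|\beta|<\pi$. This happens exactly when $|j-\frac14+\frac\epsilon3|>\frac16$, that is, when $(j,\epsilon)\ne(0,1)$.
\end{proof}

We also need the following consequence of \cite[Theorem 1.2]{SZ}. A closed $\SU(2)$--abelian Seifert manifold with $b_1=1$ is either $S^1\times S^2$ or the mapping torus of a rotation of the torus of order $3$ or $4$.

\begin{proof}[Proof of Theorem \ref{thm_graph}(2)]
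Let $Y$ be an $\SU(2)$--abelian graph manifold with $b_1(Y)=1$ that fibers with fiber of genus $g\ge2$. By Lemma \ref{lem_gluing}, it suffices to show that $Y$ is one of the $Y(j,\epsilon)$.

By the result just quoted, $Y$ is not Seifert fibered. Each JSJ piece is the mapping torus of a periodic homeomorphism of its intersection with the fiber, and is Seifert fibered over an orientable base. Every incompressible torus in $Y$ separates, because every non-zero class in $H^1(Y;\bZ)$ has positive Thurston norm. So the JSJ graph is a tree, and the bases are planar.

For a JSJ torus $T$, let $\lambda_T$ generate the kernel of $\xi$ on $\pi_1(T)$, and write $\xi(\pi_1(T))=m_T\bZ$ with $m_T\ge1$. Let $M$ be one of the two sides of $T$. Then $b_1(M)=1$. If $\xi(\pi_1(M))=d_M\bZ$ with $d_M\geq1$, then each component of the fiber in $M$ has $k_M=m_T/d_M$ boundary circles. By Poincar\'e duality, $\lambda_T$ has order $k_M$ in $H_1(M)$. We use two observations.

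\begin{itemize}
\item[(a)] A representation of $\pi_1(T)$ that kills $\lambda_T^{k_M}$ extends to an abelian representation of $\pi_1(M)$, because the circle group is divisible.
\item[(b)] No representation of $\pi_1(Y)$ is central on $T$ and non-central on both sides of $T$. Otherwise, conjugating it on one side would produce an irreducible representation.
\end{itemize}

\smallskip
\noindent{\bf Step 1:} \emph{The pieces.}
For a piece $P$, let $\widehat P$ be its Dehn filling along all the curves $\lambda_T$ in its boundary. This is a Seifert manifold with $b_1=1$. By (a), every representation of $\pi_1(\widehat P)$ gives a representation of $\pi_1(P)$ that extends over $Y$. Thus $\widehat P$ is $\SU(2)$--abelian. We call $P$ \emph{spherical} if $\widehat P=S^1\times S^2$. Otherwise $\widehat P$ is the mapping torus of a rotation of order $n\in\{3,4\}$, and we say that $P$ has \emph{type $n$}.

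\smallskip
\noindent{\bf Step 2:} \emph{We have $m_T=1$ for every $T$.}
Let $M$ and $M'$ be the sides of $T$. The representation $\exp(\pi\xi\bfi/m_T)$ is central on $T$, and it is non-central on $M$ exactly when $k_M\ge2$. By (b), one of $k_M,k_{M'}$ equals $1$. This holds for every JSJ torus.

Suppose $m_T\ge2$ and $k_{M'}=1$. Then $d_{M'}=m_T$, so $d_M=1$ because $\xi$ is primitive. Choose a piece $L\subset M'$ with a single boundary torus $T'$, and let $M''\supset M$ be the other side of $T'$. We have $d_{M''}=1$, and $m_{T'}$ is a multiple of $d_{M'}$. Hence $k_{M''}\geq2$, and so $k_L=1$.

Each component of the fiber in $L$ therefore has connected boundary. It is not a disk, so $L$ is $M_3$ or $M_4$ by Step 1. By Lemma \ref{lem_arcs}, $L$ has an irreducible representation sending $\lambda_{T'}$ to an element of order $k_{M''}$. By (a), it extends over $Y$, a contradiction.

It follows that the fiber meets each JSJ torus in a single circle and each piece in a connected surface. Thus $g$ is the number of non-spherical pieces. A spherical piece has at least three boundary tori, since it is neither a solid torus nor $T^2\times[0,1]$.

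\smallskip
\noindent{\bf Step 3:} \emph{At most one piece has type $3$.}
Suppose $P$ and $P'$ are two such pieces, and let $T$ be the boundary torus of $P$ that faces $P'$. We have $H_1(\widehat P)\cong\bZ\oplus\bZ/3$, where the core of the filling at $T$ generates the first summand. So $P$ has a character of order three that is trivial on $T$ and kills the curves $\lambda$ on its other boundary tori. By (a), this character extends over the side of $T$ containing $P$. Do the same for $P'$, and use the trivial representation in between. The result contradicts (b).

\smallskip
\noindent{\bf Step 4:} \emph{At most one piece has type $4$.}
Otherwise, choose two such pieces $P,P'$ with no piece of type $4$ between them. Let $T_0,\dots,T_l$ be the JSJ tori that separate them, in order from $P$ to $P'$. Call a representation of $\pi_1(T_k)$ \emph{standard} if it sends $\lambda_{T_k}$ to $-1$ and sends every curve with $\xi=1$ to $\pm\bfi$. There are two standard representations, and they are conjugate.

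Filling the other boundary tori of $P$ along their curves $\lambda$ gives $M_4$. By Lemma \ref{lem_arcs} with $\beta=0$, the piece $P$ has an irreducible representation that is standard on $T_0$ and kills those other curves. The same holds for $P'$ and $T_l$.

Let $R$ be the piece between $T_{k-1}$ and $T_k$, and let $R'$ be obtained by filling its other boundary tori along their curves $\lambda$. The cokernel of $H_1(T_{k-1})\to H_1(R')$ is the quotient of $H_1(\widehat R)$ by the core of the filling at $T_{k-1}$. It has order $1$ or $3$. Since $R'$ has two boundary tori, $b_1(R')\ge2$, so this map is injective. A standard representation of $\pi_1(T_{k-1})$ therefore extends to a character $\chi$ of $H_1(R')$ with values in $\{\pm1,\pm\bfi\}$.

We check that $\chi$ is standard on $T_k$. The curves $\lambda_{T_{k-1}}$ and $\lambda_{T_k}$ are homologous up to sign, so $\chi(\lambda_{T_k})=-1$. If $\mu\subset T_{k-1}$ and $\mu'\subset T_k$ have $\xi=1$, then $3\mu'-3\mu$ is a multiple of $\lambda_{T_{k-1}}$ in $H_1(R')$. Hence $\chi(\mu')^3=\pm\bfi$, and $\chi(\mu')=\pm\bfi$.

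These representations fit together along $T_0,\dots,T_l$, and by (a) they extend over the remaining branches of the tree. This gives an irreducible representation of $\pi_1(Y)$, a contradiction.

\smallskip
Since $g\ge2$, there is exactly one piece of each of the types $3$ and $4$. The leaves of the JSJ tree are non-spherical, so the tree has two leaves and is a path. Spherical pieces have valence at least three, so none occur. Thus $Y$ is the union of $M_4$ and $M_3$ by a gluing that preserves $\xi$, which means that $Y=Y(j,\epsilon)$ for some $j$ and $\epsilon$.
\end{proof}

\appendix
\section{The six steps of the recursion}

\begin{Lemma}\label{lem_appendix}
Let $v=u+2\tau$ and $(\eta_1,\dots,\eta_6)=(+,-,-,-,+,+)$. The solution of \eqref{eq_recursion} with $(P_0,Q_0,E_0)=(0,1,0)$ has $P_3=1+uv$ and $P_4=u+(2+v)P_3$. If $P_6=0$ and $Q_6=\tau E_6$, then \eqref{eq_one} and \eqref{eq_two} hold.
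\end{Lemma}

\begin{proof}
Each of the following lines is obtained from the previous one by \eqref{eq_recursion}:
\begin{align*}
P_1&=-1, & E_1&=-1, & Q_1&=1+\tau+u,\\
P_2&=u, & E_2&=2-u, & Q_2&=1-u+u^2+\tau u,\\
P_3&=1+uv, & E_3&=-2-P_3, & Q_3&=u+(1+\tau+u)P_3,\\
P_4&=u+(2+v)P_3, & E_4&=2-P_4, & Q_4&=(1+\tau+u)P_4-P_3-2u .
\end{align*}
Write $X=P_4-1$. The fifth step gives
$$
P_5=P_3+u-uX,\qquad E_5=P_5+2X,\qquad Q_5=P_4-(1+\tau+u)P_5-2uX .
$$
The sixth step gives
\begin{align*}
P_6&=(2+v)P_5-P_4+2uX=(2+v)(P_3+u)-uvX-P_4,\\
E_6&=P_6-2X,\\
Q_6&=P_5-(1+\tau)P_6-uE_6 .
\end{align*}
Thus $P_6=0$ is Equation \eqref{eq_two}. When it holds, we have
$$
Q_6-\tau E_6=P_5+2(u+\tau)X=P_5+(u+v)X=P_3+u+vX,
$$
which gives \eqref{eq_one}.
\end{proof}

\begin{remark}
As a check, set $u=0$, which corresponds to reducible representations. Then $P_6=0$ and $Q_6-\tau E_6=v^2+v+1$. If $t$ is the square of an eigenvalue of $x$, then $v=t+t^{-1}-2$, and this expression equals $t^{-2}\Delta(t)$, as it should.
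\end{remark}

\end{document}
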